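\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof of the heat kernel bounds for a resistance form with non-uniform volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Croydon showed that, for a local resistance form, upper and lower bounds on the volume of balls determine the on-diagonal heat kernel up to a power of the ratio of the two bounds. We give a short proof of this theorem. A single pointwise inequality is applied to $P_tf$ for the upper estimate, and to $\phi-P_t\phi$, where $\phi$ is a cut-off function, for the lower estimate. The proof uses no Green kernels, exit times or chaining. It also needs fewer hypotheses and gives a smaller exponent. The same lemmas yield Croydon's theorem on spatial fluctuations and, together with the strong Markov property, his off-diagonal bounds.
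\end{abstract}

\section{Introduction}

Our setting is that of Croydon, \cite{Cr}. We are given a connected, locally compact, separable metric space $X$, a Radon measure $\mu$ of full support, and a regular, local Dirichlet form $(\cE,\cF)$ on $L^2(X,\mu)$ which extends to a resistance form. With the abbreviation $\cE(f):=\cE(f,f)$, the effective resistance between disjoint sets is given by
\begin{equation}\label{resdef}
R(A,B)^{-1}=\inf\{\cE(f):\:f\in\cF,\ f|_A=1,\ f|_B=0\}.
\end{equation}
In this setting the resistance $R(x,y)$ between points is a metric, which is assumed to generate the topology of $X$, and
\begin{equation}\label{res}
|f(x)-f(y)|^2\leq R(x,y)\cE(f),\qquad\forall x,y\in X,\ f\in\cF.
\end{equation}
All distances below refer to $R$, and $R_X\in(0,\infty]$ is the diameter of $X$. We write $B(x,r)$ for the connected component of $x$ in $\{y:R(x,y)<r\}$, and $V(x,r)$ for its measure. The generator of the form is $\mathcal{L}$, its semi-group is $P_t=e^{t\mathcal{L}}$, and its heat kernel is $p_t(x,y)$.

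Kumagai, \cite{Ku}, estimated $p_t$ when $V(x,r)$ is comparable to a doubling function $V(r)$. Random fractals typically fail this condition, and Croydon therefore allowed $V(x,r)/V(r)$ to range between two functions $f_l(r)$ and $f_u(r)$. His main theorem, \cite[Theorem 1]{Cr}, says that Kumagai's estimate for $p_t(x,x)$ remains true up to a power of $f_l/f_u$. It is accompanied by a theorem on spatial fluctuations and by off-diagonal bounds, \cite[Theorems 2 and 3]{Cr}.

The hard part is the on-diagonal lower bound. The proof in \cite{Cr} begins with a covering argument for $R(x,B(x,r)^c)$. It then estimates in turn the Green kernel of the killed diffusion, the mean exit time from a ball, and the tail of the exit time, and improves the last estimate by chaining. The shortest earlier arguments known to us omit the chaining but keep the other steps. See Kumagai and Misumi, \cite[Proposition 3.2]{KM}, for graphs, and \cite[Lemmas 4.2 and 4.3]{CHK} and \cite[Proposition 3.2]{Oi} for resistance forms. A sharper exit time estimate, proved using Green kernels and local times, appears in \cite[Section 4]{Cr18}. We expect that it could be adapted to give the exponent obtained below, so the contribution of this article is the method rather than the exponent.

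We keep the covering argument and replace the Green kernel and exit time estimates by the inequality
\begin{equation}\label{key}
|f(x)-P_tf(x)|^2\leq 4s\,\cE(f),\qquad 0<t\leq sV(x,s),
\end{equation}
which follows in a few lines from (\ref{res}) and the spectral theorem. If $\phi$ has small energy, equals $1$ at $x$ and vanishes outside $B(x,r)$, then (\ref{key}) keeps $P_{t/2}\phi(x)$ close to $1$, and Cauchy--Schwarz gives $p_t(x,x)\geq 1/(2V(x,r))$. The computation that proves (\ref{key}) also proves the upper bound.

The other ingredients are borrowed, although we prove them here. Lemma \ref{point} is the usual starting point for upper bounds in this subject; see \cite{BCK}, \cite{Cr}, \cite{Ku} and \cite[Theorem 10.4]{Ki}. Lemma \ref{cutoff} is the covering construction of \cite[Lemma 4.1]{Ku}, with a bound that is linear in the covering number, as in \cite[Section 4]{Cr18}. Test functions and spectral theory were used by Coulhon and Grigor'yan, \cite{CG}, to bound $\sup_xp_t(x,x)$ from below; the role of (\ref{key}) is to give a bound at a prescribed point. Away from the diagonal we iterate exit times in the standard way (see \cite{Ba}, \cite{GT}), and we chain by hitting points, as is done on strongly recurrent graphs (cf.\ \cite{Te}).

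Section \ref{framework} lists the assumptions on the volume, and Sections \ref{onstate} and \ref{offstate} state the results. The heat kernel is constructed in Section \ref{existence}, and the main theorem is proved in Section \ref{onproof}. Section \ref{offproof}, which is the only one to use the diffusion, treats the off-diagonal bounds. Section \ref{example} compares exponents in an example. The symbols $c,c_0,c_1,\dots$ stand for positive finite constants, whose values may change from one statement or proof to the next.

\section{Volume fluctuations}\label{framework}

Fix a strictly increasing function $V$ with $V(0)=0$ and $V(2r)\leq C_uV(r)$, and put $\beta_u:=\log_2C_u$. Iteration gives
\begin{equation}\label{doubling}
V(\Lambda r)\leq C_u\Lambda^{\beta_u}V(r),\qquad\forall\Lambda\geq1.
\end{equation}
Our standing assumption is that
\begin{equation}\label{volume}
V_l(r):=f_l(r)V(r)\leq V(x,r)\leq f_u(r)V(r)=:V_u(r),\qquad\forall x\in X,\ r\in(0,R_X),
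\end{equation}
where the corrections are normalised so that $f_l\leq1\leq f_u$, and
\begin{itemize}
\item[(i)] $1/f_l(r)$ and $f_u(r)$ are $O(r^{-\varepsilon})$ as $r\to0$, for some $\varepsilon\in(0,1/2)$;
\item[(ii)] $f_l$ is non-decreasing and $f_u$ is non-increasing.
\end{itemize}
The following condition is imposed throughout \cite{Cr}. We need it only for Theorems \ref{fluct} and \ref{full}.
\begin{itemize}
\item[(iii)] For some $b\in(0,1/2)$ and $r_0>0$, both $f_l^{1/b}$ and $f_u^{-1/b}$ are concave on $[0,r_0]$.
\end{itemize}
Set $g:=f_l/f_u$, which is non-decreasing and satisfies $0<g\leq1$ on $(0,R_X)$, and
\[h(r):=rV(r),\qquad h_l(r):=rV_l(r),\qquad h_u(r):=rV_u(r).\]
As in \cite{Cr}, the inverse functions appearing in the statements are understood to exist.

We record two elementary consequences. First, under (iii),
\begin{equation}\label{concave}
f_l(\lambda r)\geq c\lambda^bf_l(r),\qquad g(\lambda r)\geq c\lambda^{2b}g(r),\qquad\forall\lambda\in(0,1],\ r\in(0,R_X).
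\end{equation}
Indeed, if $F$ is either function in (iii), then $F(\lambda r)\geq\lambda F(r\wedge r_0)\geq\lambda F(r_0)F(r)$.

Secondly, the components of any open set $U$ are open, and so $B(x,r)$ is open. To see this, let $z\in U$, and take $\delta$ so small that the metric ball of radius $2\delta$ about $z$ lies in $U$ and has finite measure. A component that comes within $\delta$ of $z$ occupies at least $V_l(\delta)$ of that measure, so only finitely many components do so. They are closed in $U$, and hence the one containing $z$ is a neighbourhood of $z$.

\section{Statement of on-diagonal results}\label{onstate}

Let $\kappa_1:=1+\beta_u$. The main theorem is the following.

\begin{thm}\label{main}
There are $c>0$ and $t_0>0$ such that, for all $x\in X$ and $t\in(0,t_0)$,
\[p_t(x,x)\leq2\frac{h_l^{-1}(t)}{t}\leq2\frac{h^{-1}(t)}{t}f_l(h^{-1}(t))^{-1},\]
\[p_t(x,x)\geq c\frac{h_l^{-1}(t)}{t}g(h_l^{-1}(t))^{\kappa_1}\geq c\frac{h^{-1}(t)}{t}g(h^{-1}(t))^{\kappa_1}.\]
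When $R_X=\infty$, this holds with $t_0=\infty$.
\end{thm}

\begin{rem}
Theorem 1 of \cite{Cr} assumes (i)--(iii) with $b,\varepsilon<1/(4(2+\beta_u))$. In place of $\kappa_1$, it has an exponent $\theta_1$ that exceeds $(3+2\beta_u)(2+\beta_u)$. Since $g\leq1$, it is contained in Theorem \ref{main}.
\end{rem}

When the volume bounds are attained, the heat kernel fluctuates over space. The next statement contains \cite[Theorem 2]{Cr} in the same way.

\begin{thm}\label{fluct}
Assume (iii), and suppose that $\inf_xV(x,r)/V_l(r)$ and $\sup_xV(x,r)/V_u(r)$ stay bounded away from $0$ and $\infty$ as $r\to0$. Then, for all small $t$,
\[c_1h^{-1}(t)g(h^{-1}(t))^{\kappa_1}\leq\inf_{x\in X}tp_t(x,x)\leq c_2h_u^{-1}(t),\]
\[c_3h_l^{-1}(t)\leq\sup_{x\in X}tp_t(x,x)\leq2h_l^{-1}(t).\]
\end{thm}

\section{Statement of off-diagonal results}\label{offstate}

For the off-diagonal bounds we use the hypotheses of \cite[Section 4]{Cr}. Thus (iii) holds, there are $C_l>1$ and $R_X'\in(0,R_X]$ such that $V(2r)\geq C_lV(r)$ for $r\leq R_X'$, and
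\[b,\ \varepsilon<\frac{\beta_l}{8(2+\beta_u)^2},\qquad\text{where }\beta_l:=\log_2C_l.\]
(The restriction $R_X'\leq R_X$ is implicit in \cite{Cr}, where $f_l$ and $f_u$ are defined only below $R_X$.) Iteration now gives
\begin{equation}\label{anti}
V(\lambda r)\leq C_l\lambda^{\beta_l}V(r),\qquad\forall\lambda\in(0,1],\ r\leq R_X'.
\end{equation}
The bounds on $b$ and $\varepsilon$ imply that $2b\kappa_1<\beta_l$ and $4\varepsilon<\beta_l$. Put
\[\kappa_2:=\frac{\kappa_1}{\beta_l-2b\kappa_1},\qquad\kappa_3:=1+\frac{2}{\beta_l}.\]
The chaining condition $(CC)$ asks for a constant $c_0$ such that, for every $n\geq1$, any two points $x,y$ are joined by a sequence $x=x_0,\dots,x_n=y$ with $R(x_{i-1},x_i)\leq c_0R(x,y)/n$ for each $i$.

\begin{thm}\label{full}
Under the hypotheses of this section there is a $t_0>0$, infinite when $R_X'=\infty$, such that the following holds for all $x,y\in X$ and $t\in(0,t_0)$. Writing $R:=R(x,y)$ and $v:=V^{-1}(t/R)$,
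\[p_t(x,y)\leq c_1\frac{h^{-1}(t)}{t}f_l(h^{-1}(t))^{-1}\exp\Big(-c_2\frac{R}{v}g(v)^{\kappa_3}\Big).\]
If $(CC)$ is satisfied, then also
\[p_t(x,y)\geq c_3\frac{h^{-1}(t)}{t}g(h^{-1}(t))^{\kappa_1}\exp\Big(-c_4\frac{R}{v}g(v)^{-\kappa_2}\Big).\]
\end{thm}

Here $v=\infty$ if $x=y$ or $t/R\geq\sup V$, and $g(v)$ means $g(R_X-)$ if $v\geq R_X$.

\begin{rem}
In \cite[Theorem 3]{Cr} the corresponding exponents satisfy $\kappa_1<\theta_1<\beta_l/(2b)$, $\theta_2>\theta_1(1+\beta_l)/(\beta_l-2b\theta_1)$ and $\theta_3=(3+2b+2\beta_u)\kappa_3$. Hence $\theta_i>\kappa_i$ for each $i$, and that theorem follows from Theorem \ref{full}.
\end{rem}

\section{Existence of the transition density}\label{existence}

The construction of the heat kernel and both of its on-diagonal bounds rest on the following inequality.

\begin{lem}\label{point}
If $x\in X$, $s\in(0,R_X)$ and $0<t\leq sV(x,s)$, then
\[f(x)^2\leq\frac{2s}{t}\left(\|f\|_2^2+t\cE(f)\right),\qquad\forall f\in\cF.\]
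\end{lem}
\begin{proof}
By (\ref{res}), $f(x)^2\leq2f(y)^2+2s\cE(f)$ for $y\in B(x,s)$. Average over such $y$.
\end{proof}

The choice $t=h_l(s)$ is allowed for every $x$, so the norm of $\cF$ dominates a multiple of the supremum norm. Compactly supported functions are dense in $\cF$ by regularity. Consequently, all functions in $\cF$ are continuous and vanish at infinity.

Since $P_t$ maps $L^2$ boundedly into $\cF$, the Riesz theorem gives non-negative $k_{t,x}\in L^2$ with $P_tf(x)=\langle k_{t,x},f\rangle$. The semi-group property and symmetry give $k_{t+u,x}=P_uk_{t,x}\in\cF$. We may therefore define $p_t(x,y):=k_{t,x}(y)$, and then
\[p_{t+u}(x,y)=\langle k_{t,x},k_{u,y}\rangle.\]
Thus $p_t$ is a symmetric kernel for $P_t$ satisfying the Chapman--Kolmogorov equation. It is continuous on $X\times X$, because $x\mapsto k_{t,x}\in L^2$ is continuous by (\ref{res}). Finally,
\begin{equation}\label{dual}
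p_t(x,x)=\|k_{t/2,x}\|_2^2=\sup_{f\in L^2\setminus\{0\}}\frac{(P_{t/2}f(x))^2}{\|f\|_2^2},
\end{equation}
and this is non-increasing in $t$ because each $P_u$ is a contraction.

\section{Proof of on-diagonal heat kernel bounds}\label{onproof}

By a \emph{cut-off for} $(x,r)$ we mean a function $\phi\in\cF$ with $\phi(x)=1$ and $0\leq\phi\leq1_{B(x,r)}$.

\begin{lem}\label{spectral}
Let $x\in X$, $s\in(0,R_X)$ and $0<t\leq sV(x,s)$. Then:
\begin{itemize}
\item[(a)] $p_t(x,x)\leq2s/t$;
\item[(b)] $|f(x)-P_tf(x)|^2\leq4s\cE(f)$ for every $f\in\cF$;
\item[(c)] $p_t(x,x)\geq1/(2V(x,r))$ whenever $(x,r)$ has a cut-off $\phi$ with $\cE(\phi)\leq1/(64s)$.
\end{itemize}
\end{lem}
\begin{proof}
The bracket in Lemma \ref{point} equals $\|(1-t\mathcal{L})^{1/2}f\|_2^2$. For $\xi\geq0$ we have
\[(1+\xi)e^{-\xi}\leq1,\qquad(1+\xi)(1-e^{-\xi})^2\leq2\xi,\]
the latter because $(1-e^{-\xi})^2\leq1\wedge\xi$. Apply Lemma \ref{point} to $P_{t/2}f$ and to $f-P_tf$, and use the spectral theorem for $-t\mathcal{L}$. This gives, for $f\in L^2$ and $f\in\cF$ respectively,
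\[(P_{t/2}f(x))^2\leq\frac{2s}{t}\|f\|_2^2,\qquad|f(x)-P_tf(x)|^2\leq\frac{2s}{t}\cdot2t\cE(f).\]
The first inequality is (a), by (\ref{dual}), and the second is (b). For (c), part (b) at time $t/2$ shows that $P_{t/2}\phi(x)\geq3/4$. Since $\|\phi\|_2^2\leq V(x,r)$, it remains to take $f=\phi$ in (\ref{dual}).
\end{proof}

All that is now missing is a cut-off of small energy. Put
\[K:=2^9C_u^5,\qquad\ell(s):=Ks/g(s).\]

\begin{lem}\label{cutoff}
For $x\in X$ and $r\in(0,R_X/2)$, there is a cut-off $\phi$ for $(x,r)$ with
\[\cE(\phi)\leq\frac{8V(x,2r)}{rV_l(r/16)}.\]
If $r=\ell(s)$, then the right-hand side is at most $1/(64s)$.
\end{lem}
\begin{proof}
Let $B:=B(x,r)$. As $X$ is connected and $B\neq X$, the boundary $\partial B$ is non-empty. As $B$ is an open component of the metric ball, $R(x,\cdot)=r$ on $\partial B$. Take a maximal family of points $y_i\in\partial B$ at mutual distances at least $r/8$. The sets $B(y_i,r/16)$ are disjoint, connected and meet $\overline{B}$, so they lie in $B(x,2r)$. Their number is therefore $N\leq V(x,2r)/V_l(r/16)$.

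By (\ref{resdef}) and truncation, choose $\psi_i\in\cF$ with $0\leq\psi_i\leq1$, $\psi_i(x)=1$, $\psi_i(y_i)=0$ and $\cE(\psi_i)\leq2/r$. By (\ref{res}), $\psi_i(y)<1/2$ when $R(y,y_i)<r/8$. Hence $\psi:=\min_i\psi_i$ is less than $1/2$ on $\partial B$. Since
\[\cE(f\wedge f')+\cE(f\vee f')=\tfrac12\cE(f+f')+\tfrac12\cE(|f-f'|)\leq\cE(f)+\cE(f'),\]
we have $\cE(\psi)\leq2N/r$. Thus $\chi:=(2\psi-1)^+$ satisfies $\chi(x)=1$ and $\cE(\chi)\leq8N/r$. Its support $S$ lies in $\{\psi\geq1/2\}$, so is compact and misses $\partial B$.

Let $\phi:=\chi1_B$. As $S\cap B$ is compact, regularity provides $\eta\in\cF$ with $1_{S\cap B}\leq\eta\leq1_B$, and so $\phi=\chi\wedge\eta\in\cF$. The functions $\phi$ and $\chi-\phi$ have disjoint compact supports, so locality gives $\cE(\phi)\leq\cE(\chi)\leq8N/r$, as required.

If $r=\ell(s)$, then $r/16\geq s$, and so $V(x,2r)/V_l(r/16)\leq C_u^5/g(s)$ by (\ref{volume}) and (ii). The bound is then at most $8C_u^5/(Ks)=1/(64s)$.
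\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s:=h_l^{-1}(t)$, so that $t=sV_l(s)\leq sV(x,s)$. By (i), $\ell(s)=O(s^{1-2\varepsilon})$ as $s\to0$. Hence $\ell(s)<R_X/2$ for all $t$ below some $t_0$, and for all $t$ if $R_X=\infty$. Lemmas \ref{spectral} and \ref{cutoff} then give
\[\frac{1}{2V_u(\ell(s))}\leq p_t(x,x)\leq\frac{2s}{t}.\]
By (ii) and (\ref{doubling}),
\begin{equation}\label{big}
V_u(\ell(s))\leq f_u(s)\,C_u(K/g(s))^{\beta_u}V(s)=C_uK^{\beta_u}g(s)^{-\kappa_1}V_l(s).
\end{equation}
As $V_l(s)=t/s$, this proves both bounds involving $h_l^{-1}$. Finally, $s':=h^{-1}(t)$ satisfies $s'\leq s$ and $s'V(s')=sf_l(s)V(s)$. Therefore $g(s')\leq g(s)$ and $s\leq s'/f_l(s')$, which gives the bounds involving $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluct}]
The first and last inequalities are part of Theorem \ref{main}. For the second, let $s:=h_u^{-1}(t)$. By hypothesis there is a fixed $c\leq1$ such that, when $t$ is small, some $x$ has $V(x,s)\geq cV_u(s)$. Then $t\leq(s/c)V(x,s/c)$, and Lemma \ref{spectral}(a) gives $tp_t(x,x)\leq2s/c$.

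For the third, note that $V_l$ is doubling by (\ref{concave}). So, for every small $r$, the hypothesis provides an $x$ with $V(x,2r)\leq c_4V_l(r/16)$. Let $s:=h_l^{-1}(t)$ and $r:=2^9c_4s$. By Lemma \ref{cutoff}, $(x,r)$ has a cut-off of energy at most $8c_4/r=1/(64s)$. Lemma \ref{spectral}(c) now gives
\[p_t(x,x)\geq\frac{1}{2c_4V_l(r/16)}\geq\frac{c_3}{V_l(s)}=\frac{c_3s}{t}.\qedhere\]
\end{proof}

\section{Proof of off-diagonal heat kernel bounds}\label{offproof}

In this section the hypotheses of Section \ref{offstate} are in force. Let $((X_t)_{t\geq0},\bP^x)$ be the Hunt process of the form, with functions taken to vanish at the cemetery. Write $T_A$ for its exit time from $A$, and $\sigma_y$ for its hitting time of $y$. We use three general facts from \cite[Sections 4.2, 4.3 and 4.5]{FOT}. By locality, paths are continuous up to the lifetime. For non-negative Borel $f\in L^2$, the function $z\mapsto\bE^zf(X_t)$ is a quasi-continuous version of $P_tf$. For $\tau>0$, the function $z\mapsto\bE^ze^{-\sigma_y/\tau}$ is a quasi-continuous version of the minimiser of $\cE(f)+\tau^{-1}\|f\|_2^2$ over $f\in\cF$ with $f(y)=1$. By Lemma \ref{point}, the capacities of non-empty sets are bounded away from $0$. So there are no exceptional points, and quasi-continuous functions are continuous.

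If $R_X'=\infty$, let $s_0=t_0=\infty$. Otherwise, fix $s_0\in(0,R_X')$ such that $\ell(s)<R_X/2$ for all $s\leq s_0$, and take a finite $t_0$ for which Theorem \ref{main} holds.

\begin{lem}\label{step}
Let $s\in(0,s_0]$ be finite, and let $y,z\in X$.
\begin{itemize}
\item[(a)] If $\tau=h_l(s)$ and $T=T_{B(y,\ell(s))}$, then $\bE^ye^{-T/\tau}\leq e^{-1/3}$.
\item[(b)] If $\tau=64sV_u(\ell(s))$ and $R(y,z)\leq s$, then $\bP^z(\sigma_y\leq\tau)\geq1/2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\phi$ be the cut-off for $(y,\ell(s))$ given by Lemma \ref{cutoff}.

(a) By Lemma \ref{spectral}(b), $|P_t\phi-\phi|\leq1/4$ on $X$ for all $t\leq\tau$. Since $\phi(X_T)=0$, the strong Markov property gives
\[\tfrac34\leq P_\tau\phi(y)\leq\bP^y(T>\tau)+\bE^y[P_{\tau-T}\phi(X_T);\,T\leq\tau]\leq\bP^y(T>\tau)+\tfrac14.\]
Hence $\bE^ye^{-T/\tau}\leq(1+e^{-1})/2<e^{-1/3}$.

(b) The minimising property of $u(z):=\bE^ze^{-\sigma_y/\tau}$ gives $\cE(u)\leq\cE(\phi)+\tau^{-1}\|\phi\|_2^2\leq1/(32s)$. So, by (\ref{res}),
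\[(1-e^{-1})\bP^z(\sigma_y>\tau)\leq1-u(z)=u(y)-u(z)\leq\tfrac14.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{full}]
By Theorem \ref{main} and Cauchy--Schwarz, $p_{t/2}\leq4h_l^{-1}(t)/t$ everywhere. Every point is at distance at least $R/2$ from $x$ or from $y$. Splitting the Chapman--Kolmogorov integral accordingly, we obtain
\[p_t(x,y)\leq\frac{8h_l^{-1}(t)}{t}\,Q,\qquad Q:=\sup_{z\in X}\bP^z\big(X_{t/2}\in X,\ R(z,X_{t/2})\geq R/2\big).\]
Theorem \ref{main} compares $h_l^{-1}$ with $h^{-1}$, so it suffices to show that $Q\leq c\exp(-c_2Rv^{-1}g(v)^{\kappa_3})$.

This is trivial if $R\leq v$, so let $R>v$. Then $h(v)=vt/R<t$. Set
\[s:=Avg(v)^{-2/\beta_l}\geq v,\qquad A:=(12KC_l)^{1/\beta_l}.\]
Since $s=O(v^{1-4\varepsilon/\beta_l})$ as $v\to0$, we have $s\leq s_0$, after reducing $t_0$ if it is finite. With $r:=\ell(s)$ and $\tau:=h_l(s)$, it follows from (\ref{anti}) that
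\begin{equation}\label{balance}
\frac tR=V(v)\leq\frac{g(v)^2V(s)}{12K}\leq\frac{g(s)V_l(s)}{12K}=\frac{\tau}{12r}.
\end{equation}
Let $S_0:=0$, and let $S_{k+1}$ be the first time after $S_k$ that the process leaves $B(X_{S_k},r)$, or $\infty$ if it is not alive at $S_k$. Let $n:=\lfloor R/(2r)\rfloor$. By continuity of paths, the event defining $Q$ forces $S_n\leq t$. Lemma \ref{step}(a), the strong Markov property and (\ref{balance}) therefore give
\[Q\leq e^{t/\tau}\sup_z\bE^ze^{-S_n/\tau}\leq e^{t/\tau-n/3}\leq e^{1/3}e^{-R/(12r)}.\]
This completes the proof, because $r\leq KAvg(v)^{-\kappa_3}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{full}]
We may assume that $x\neq y$. For a constant $a\in(0,1]$ to be chosen, put
\[w:=v\wedge s_0,\qquad s:=R\wedge\big(awg(w)^{\kappa_2}\big),\qquad n:=\lceil c_0R/s\rceil,\qquad\tau:=64sV_u(\ell(s)).\]
Here $w$ is finite, since $V$ is unbounded when $R_X'=\infty$. Also $n\leq(c_0+1)R/s$ and $RV(w)\leq t$. By (\ref{big}), and then (\ref{anti}) and (\ref{concave}),
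\[n\tau\leq c_5RV(s)g(s)^{-\kappa_1}\leq c_6R\,(s/w)^{\beta_l-2b\kappa_1}V(w)g(w)^{-\kappa_1}\leq c_6a^{\beta_l-2b\kappa_1}t.\]
Fix $a$ so that the last expression is at most $t/2$. By $(CC)$, $x$ is joined to $y$ by $n$ steps of length at most $s$. Applying Lemma \ref{step}(b) and the strong Markov property at each step, we find that $\bP^x(\sigma_y\leq t/2)\geq2^{-n}$. Since $p_t(y,y)$ is non-increasing in $t$,
\[p_t(x,y)=\bE^xp_{t/2}(X_{t/2},y)\geq\bE^x[p_{t-\sigma_y}(y,y);\,\sigma_y\leq t/2]\geq2^{-n}p_t(y,y).\]
Now $n\leq c_7(1+Rw^{-1}g(w)^{-\kappa_2})$. If $w=v$, this is the required exponent. Otherwise $w=s_0$ and $R\leq t_0/V(s_0)<\infty$, so $n$ is bounded. In both cases the result follows from Theorem \ref{main}.
\end{proof}

\section{Example: logarithmic corrections}\label{example}

Let $V(r)=r^\alpha$, and suppose that, for small $r$, the functions $f_l$ and $f_u$ are multiples of $(\ln r^{-1})^{-a_1}$ and $(\ln r^{-1})^{a_2}$. Then $h_l^{-1}(t)$ is comparable to $(t(\ln t^{-1})^{a_1})^{1/(\alpha+1)}$. With $a_0:=a_1+a_2$, Theorem \ref{main} gives, for small $t$,
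\[c_1(\ln t^{-1})^{-\frac{\alpha(\alpha+2)a_0+a_2}{\alpha+1}}\leq t^{\frac{\alpha}{\alpha+1}}p_t(x,x)\leq c_2(\ln t^{-1})^{\frac{a_1}{\alpha+1}}.\]
The sharpened lower bound stated for this case in \cite[Section 9.2]{Cr} has $\alpha(2\alpha+3)(\alpha+2)$ in place of $\alpha(\alpha+2)$.

Suppose in addition that $R(x,B(x,r)^c)\geq cr$. Then (\ref{resdef}) supplies cut-offs of energy $O(1/r)$, and Lemma \ref{spectral}(c) applies with $r$ a constant multiple of $s=h_l^{-1}(t)$. This gives $p_t(x,x)\geq c_3/V_u(h_l^{-1}(t))$, which replaces $\alpha(\alpha+2)$ by $\alpha$. The resulting exponent is the one that \cite[Section 9.3]{Cr} quotes from Hambly's work on random recursive Sierpinski gaskets.

\begin{thebibliography}{99}

\bibitem{Ba} M.~T. Barlow, \emph{Diffusions on fractals}, Lectures on probability theory and statistics (Saint-Flour, 1995), Lecture Notes in Math. 1690, Springer, 1998, 1--121.

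\bibitem{BCK} M.~T. Barlow, T.~Coulhon and T.~Kumagai, \emph{Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs}, Comm. Pure Appl. Math. \textbf{58} (2005), 1642--1677.

\bibitem{CG} T.~Coulhon and A.~Grigor'yan, \emph{On-diagonal lower bounds for heat kernels and Markov chains}, Duke Math. J. \textbf{89} (1997), 133--199.

\bibitem{Cr} D.~A. Croydon, \emph{Heat kernel fluctuations for a resistance form with non-uniform volume growth}, Proc. London Math. Soc. (3) \textbf{94} (2007), 672--694; arXiv:1210.5860.

\bibitem{Cr18} D.~A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968; arXiv:1609.05666.

\bibitem{CHK} D.~A. Croydon, B.~M. Hambly and T.~Kumagai, \emph{Heat kernel estimates for FIN processes associated with resistance forms}, Stochastic Process. Appl. \textbf{129} (2019), 2991--3017; arXiv:1711.09506.

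\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, second edition, de Gruyter, 2011.

\bibitem{GT} A.~Grigor'yan and A.~Telcs, \emph{Two-sided estimates of heat kernels on metric measure spaces}, Ann. Probab. \textbf{40} (2012), 1212--1284.

\bibitem{Ki} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{Ku} T.~Kumagai, \emph{Heat kernel estimates and parabolic Harnack inequalities on graphs and resistance forms}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 793--818.

\bibitem{KM} T.~Kumagai and J.~Misumi, \emph{Heat kernel estimates for strongly recurrent random walk on random media}, J. Theoret. Probab. \textbf{21} (2008), 910--935; arXiv:0806.4507.

\bibitem{Oi} K.~Oishi, \emph{Convergence rate estimates for semigroups and heat kernels associated with resistance forms}, preprint (2026), arXiv:2605.23308.

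\bibitem{Te} A.~Telcs, \emph{Lower bounds for transition probabilities on graphs}, arXiv:0801.4260.

\end{thebibliography}

\end{document}
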